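\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{qu}[thm]{Question}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\R}{\mathcal R}
\newcommand{\Q}{\mathcal Q}
\newcommand{\F}{\mathcal F}
\newcommand{\I}{\mathcal I}
\newcommand{\U}{\mathcal U}
\newcommand{\A}{\mathfrak A}
\newcommand{\Mat}{\mathbb M}
\newcommand{\ot}{\bar\otimes}
\newcommand{\e}{\varepsilon}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Fixed-point spectra for group actions on the $L_p$-spaces of atomic algebras and of factors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lavy and Olivier proved that the exponents $p$ for which a locally compact second countable group has the fixed-point property on $\ell_p$ form, up to the point $2$, an initial segment of $[1,\infty[$. We extend their theorem to $L_p(\M)$ for every atomic von Neumann algebra $\M$. We then determine all the sets that occur when $\M$ is an infinite-dimensional injective factor. The non-empty ones are exactly the neighborhoods of $2$ which are initial segments (type I), final segments (type II$_1$), or coanalytic sets meeting $[1,2]$ in an interval (types II$_\infty$ and III). All of them are realized by finitely generated groups. In particular, a fixed-point spectrum need not be a Borel set.
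\end{abstract}

\section{Introduction}

A topological group has property $(F_E)$, for a Banach space $E$, if all its continuous actions by affine isometries on $E$ have fixed points. Since the work of Bader, Furman, Gelander and Monod \cite{BFGM}, a basic problem has been to understand how this property varies along a scale of $L_p$-spaces. We use the notation of Lavy and Olivier \cite{LO}. Spaces and affine maps are complex, and lcsc means locally compact second countable.

\begin{df}
Let $\M$ be a von Neumann algebra. The fixed-point spectrum of a topological group $G$ relative to $\M$ is
$$\F_\M(G)=\{\,p\in[1,\infty[\ \mid G\text{ has property }(F_{L_p(\M)})\,\}.$$
\end{df}

An \emph{initial segment} is a set $[1,p_c[$ with $1\le p_c\le\infty$ or $[1,p_c]$ with $1\le p_c<\infty$. A \emph{final segment} is the complement of such a set in $[1,\infty[$. The main theorem of \cite{LO} says that, for $G$ lcsc, $\F_{\ell_\infty}(G)$ is an initial segment with the point $2$ possibly removed. Czuro\'n \cite{Cz} independently treated countable groups. Marrakchi and de la Salle \cite{MdlS} then proved that $\F_{L_\infty(0,1)}(G)$ is an initial segment, which settled a conjecture of Dru\c tu. They also showed that a group with property $(T)$ satisfies $]1,2]\subset\F_{B(\ell_2)}(G)$, and $[2,\infty[\,\subset\F_\M(G)$ for every II$_1$ factor $\M$.

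Our first result removes commutativity from the theorem of Lavy and Olivier. An algebra is \emph{atomic} if it is a direct sum of algebras $B(H_i)$, so both the spaces $\ell_p$ and the Schatten classes are covered.

\begin{thm}\label{mono}
Let $G$ be an lcsc group.\\
(i) If $\M$ is atomic, then $\F_\M(G)$ is $I$ or $I\setminus\{2\}$ for an initial segment $I$.\\
(ii) If $\M$ is a II$_1$ factor, then $\F_\M(G)$ is $I$ or $I\setminus\{2\}$ for a final segment $I$.
\end{thm}

Our main result gives the complete list of spectra for each injective factor. The empty set is always the spectrum of $\mathbb Z$, so we leave it aside. Recall that a set is analytic if it is empty or a continuous image of $\mathbb N^{\mathbb N}$.

\begin{thm}\label{main}
Let $\M$ be an infinite-dimensional injective factor with separable predual, and let $\Sigma\subset[1,\infty[$ be non-empty. The following are equivalent:\\
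(a) $\Sigma=\F_\M(G)$ for some lcsc group $G$;\\
(b) $\Sigma=\F_\M(G)$ for some finitely generated group $G$;\\
(c) $\Sigma$ is a neighborhood of $2$, and
\begin{itemize}
\item[-] if $\M$ is of type I, $\Sigma$ is an initial segment;
\item[-] if $\M$ is of type II$_1$, $\Sigma$ is a final segment;
\item[-] if $\M$ is of type II$_\infty$ or III, $\Sigma\cap[1,2]$ is an interval and the complement of $\Sigma$ is analytic.
\end{itemize}
\end{thm}

Thus in types I and II$_1$ every admissible critical exponent occurs, both inside and outside the spectrum. In the other types, injectivity is needed only for the restriction below $2$.

\begin{thm}\label{general}
Let $\M$ be any factor of type II$_\infty$ or III with separable predual. If $G$ is lcsc and $\F_\M(G)\ne\emptyset$, then $\F_\M(G)$ is a neighborhood of $2$ with analytic complement. Conversely, every such set which meets $[1,2]$ in an interval is the spectrum of a finitely generated group.
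\end{thm}

For instance, the fixed-point property can fail exactly at the irrational points of $[3,4]$, or on a non-Borel set. Theorems \ref{mono} and \ref{general} also show exactly how far the connectedness found in \cite{LO} extends. Among factors with separable predual, it holds for all groups (up to the point $2$) if and only if the type is I or II$_1$.

Our examples are semi-direct products $W\rtimes SL_5(\mathbb Z)$, where $W$ is a countable vector space of families of operators. Gleason's theorem reduces their affine actions to equivariant linear maps $W\to L_q(\M)$. Type and cotype estimates confine $q$ to the closure of the prescribed set. The unwanted limit points are then removed by arranging that, at such a point, a non-zero map would embed in $L_q(\M)$ the $L_q$-space of a factor for which this is impossible.

Section 2 collects the tools. Theorem \ref{mono} is proved in Section 3, and the other necessary conditions in Section 4. The groups are built in Section 5 and their spectra are computed in Section 6.

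\section{Isometric group actions on $L_p(\M)$-spaces}

\subsection{The spaces $L_p(\M)$}

We refer to \cite{PX} for Haagerup's spaces $L_p(\M)$. Their elements are measurable operators affiliated with the core of $\M$, a semifinite algebra, and have singular values $\mu_t(x)=t^{-1/p}\|x\|_p$ \cite{FK}. When $\M$ comes with a trace, we use the tracial $L_p$-spaces instead. The space $L_p(\M)$ satisfies Clarkson's inequalities, and has type $\min(p,2)$ and cotype $\max(p,2)$. Two elements are \emph{disjoint} if $x^*y=xy^*=0$. For $p\ne2$, this is equivalent \cite[Theorem A.1]{RX} to
\begin{equation}\label{clarkson}
\|x+y\|^p+\|x-y\|^p=2\|x\|^p+2\|y\|^p .
\end{equation}

We write $\Mat_n$ for the $n\times n$ matrices, $\R\supset\bigcup_r\Mat_{2^r}$ for the hyperfinite II$_1$ factor, and $\R_{0,1}=\R\ot B(\ell_2)$. Among factors with separable predual, $\R$ is the only injective one of type II$_1$, and $\M\cong\M\ot\R$ whenever $\M$ is injective and not of type I (see \cite{Co,Ta}).

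\subsection{Orthogonal representations and the Mazur map}

For $p\ne2$, every element of the group $O(L_p(\M))$ of bijective linear isometries has the form $x\mapsto uJ(x)$. Here $u\in\M$ is unitary and $J$ is induced by a Jordan automorphism of $\M$ (\cite{Sh}; for $p=1$ this is Kadison's theorem). The map $J$ is multiplicative on one central summand and anti-multiplicative on the complementary one.

The Mazur map $M_{p,q}:u|x|\mapsto u|x|^{p/q}$ is uniformly continuous on bounded sets \cite{Ra,Ri}, and it intertwines the isometries defined by $(u,J)$ on $L_p$ and on $L_q$ \cite{O}. So a representation $\pi^p:G\to O(L_p(\M))$, $p\ne2$, belongs to a \emph{family} $(\pi^q)_{q\ge1}$ of representations conjugate under the Mazur maps. The next lemma goes back to \cite{BFGM,O}.

\begin{lem}\label{gap}
Let $(\pi^p)$ be a family and $Q\subset G$. The existence of $C$ such that
\begin{equation}\label{poinc}
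\operatorname{dist}(x,L_p(\M)^G)\le C\sup_{g\in Q}\|\pi^p(g)x-x\|\qquad(x\in L_p(\M))
\end{equation}
does not depend on $p\in[1,\infty[$.
\end{lem}

\begin{proof}
If (\ref{poinc}) fails for $p$, there are vectors $x_n$ of norm at most $2$, at distance $1$ from the invariant vectors, whose displacement under $Q$ tends to $0$. If it holds for $q$, the vectors $M_{p,q}x_n$ approach the invariant vectors. Applying $M_{q,p}$ gives a contradiction.
\end{proof}

\subsection{Affine isometric actions}

We write an affine action as $\alpha(g)x=\pi(g)x+b(g)$, where $b$ is a cocycle. On a uniformly convex space or on $L_1(\M)$, an action with bounded orbits has a fixed point \cite{BFGM,BGM}. In particular,
\begin{equation}\label{prod}
\F_\M(G_1\times G_2)=\F_\M(G_1)\cap\F_\M(G_2).
\end{equation}
Fix a non-principal ultrafilter $\U$ on $\mathbb N=\{1,2,\dots\}$.

\begin{lem}\label{cont}
Let $H$ be a first countable group, generated by a neighborhood $V$ of $1$. Let $\alpha_n$ be affine isometric actions of $H$, not necessarily continuous, on Banach spaces $E_n$, with $\sup_n\sup_{h\in V}\|\alpha_n(h)0\|<\infty$. The group $H^0$ of sequences tending to $1$ along $\U$ acts on $\prod_\U E_n$ with bounded orbits. If $x$ is fixed by $H^0$, its orbit map under the diagonal action of $H$ is continuous.
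\end{lem}

\begin{proof}
The first assertion is clear. If the second fails for $x=(x_n)$, there are $\e>0$ and $h_k\to1$ such that each set $A_k=\{n\ge k:\|\alpha_n(h_k)x_n-x_n\|>\e\}$ is in $\U$. For $n\in A_1$, let $k(n)$ be the largest $k$ with $n\in A_k$. Then $k(n)\to\infty$ along $\U$, so $(h_{k(n)})$ defines an element of $H^0$. This element moves $x$.
\end{proof}

From now on $\Lambda=SL_5(\mathbb Z)$. The following is proved in \cite{O} for $p>1$. We include an argument, close to those of \cite{Mi}, which also covers $p=1$.

\begin{prp}\label{sl5}
For every $\M$, we have $\F_\M(\Lambda)=[1,\infty[$.
\end{prp}

\begin{proof}
Let $H$ be generated by the elementary matrices $E_{ij}(1),E_{4i}(1),E_{i5}(1)$ with $i\ne j$ in $\{1,2,3\}$. It is perfect, $z=E_{45}(1)$ is central in $H$, and $H/\langle z\rangle=SL_3(\mathbb Z)\ltimes(\mathbb Z^3\oplus\mathbb Z^3)$ has property $(T)$. So $H$ has property $(T)$ \cite[Theorem 1.7.11]{BHV}.

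Let $b$ be a cocycle of $\Lambda$. For $h\in H$ we have $(\pi(h)-1)b(z^k)=(\pi(z^k)-1)b(h)$. By Lemma \ref{gap}, applied to a finite Kazhdan set, $\|(\pi(h)-1)b(z^k)\|\le C$ for all $h\in H$ and $k\in\mathbb Z$. Hence $\|b(z^{n^2k})-n^2b(z^k)\|\le Cn^2$. As $z^{n^2k}=[E_{41}(n),E_{15}(nk)]$ has word length $O(n)$, we get $\|b(z^k)\|\le C$. The same holds for the other elementary subgroups, and these boundedly generate $\Lambda$ \cite{CK}.
\end{proof}

\section{The fixed-point spectrum for atomic algebras and II$_1$ factors}

Here $\M$ is either atomic, with the trace equal to $1$ on minimal projections, or a II$_1$ factor. Jordan automorphisms preserve the trace, so the members of a family $(\pi^p)$ agree on the intersections of their spaces, and we denote them all by $\pi$. Theorem \ref{mono} follows from a statement about a single family. For $p>1$, its proof is related to the use of harmonic cocycles in \cite{MdlS}.

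\begin{prp}\label{single}
Let $G$ be lcsc. Assume $1\le p<q$ if $\M$ is atomic, and $1\le q<p$ if $\M$ is a II$_1$ factor. If $H^1(G,\pi^q)=\{0\}$, then $H^1(G,\pi^p)=\{0\}$.
\end{prp}

\begin{proof}
The open mapping theorem, applied to the coboundary map onto the Fr\'echet space of cocycles, gives (\ref{poinc}) for the exponent $q$ and a compact set $Q$. By Lemma \ref{gap} it holds for all exponents.

Let $V$ be a compact neighborhood of $1$, let $m$ be the normalized left Haar measure on $V\cup QV$, and put $A=\int\pi(g)\,dm(g)$. Take a unit vector $\xi\in L_2$ orthogonal to the invariant vectors, and let $\eta=A\xi$. Then $\int\|\pi(g)\xi-\eta\|^2dm=1-\|\eta\|^2$. For $s\in Q$, average the inequality
$$\|\pi(s)\eta-\eta\|\le\|\eta-\pi(g)\xi\|+\|\pi(sg)\xi-\eta\|$$
over $g\in V$. With (\ref{poinc}) this gives $\|\eta\|\le C(1-\|\eta\|^2)^{1/2}$, so $\|\eta\|\le\rho$ for a constant $\rho<1$. Thus $(1-\pi(g))A^k$ has norm at most $2\rho^k$ on $L_2$, and at most $2$ on every $L_r$. By interpolation there are $\rho_r<1$ with
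\begin{equation}\label{decay}
\|(1-\pi(g))A^k\|_{L_r\to L_r}\le2\rho_r^k\qquad(1<r<\infty,\ g\in G).
\end{equation}

Let $b$ be a cocycle in $L_p\subset L_q$. Write $b(g)=x-\pi(g)x$ with $x\in L_q$, and let $c=\int b\,dm=x-Ax\in L_p$. Then
$$b(g)=\sum_{k<n}(1-\pi(g))A^kc+(1-\pi(g))A^nx .$$
The last term tends to $0$ in $L_q$ by (\ref{decay}); if $q=1$, use the density of $L_2$. So for $p>1$ we get $\|b(g)\|_p\le2\|c\|_p/(1-\rho_p)$, and $b$ is a coboundary.

There remains the case $p=1$, where $\M$ is atomic. By the case just treated we may take $x\in L_2$. For $\e>0$ put
$$x_\e=x-\e^2x(\e^2+x^*x)^{-1}=xx^*x(\e^2+x^*x)^{-1}\in L_1 .$$
The map $x\mapsto x_\e$ commutes with $\pi$. Moreover $x-x_\e$ is the upper right entry of $\e^2(\hat x-i\e)^{-1}$, where $\hat x=\left(\begin{smallmatrix}0&x\\x^*&0\end{smallmatrix}\right)$. So $\|x-x_\e\|_\infty\le\e$, and the resolvent identity gives $\|x_\e-y_\e\|_1\le3\|x-y\|_1$. By (\ref{poinc}) in $L_1$,
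$$\|x_\e-\pi(g)x_\e\|_1\le6C\sup_{s\in Q}\|b(s)\|_1\qquad(g\in G).$$
Let $\e\to0$. The trace norm is lower semicontinuous, so $b$ is bounded.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mono}]
Let $I$ be the set of $p$ such that $H^1(G,\pi^p)=\{0\}$ for every family. By Proposition \ref{single}, it is a segment of the required kind. It contains $\F_\M(G)$, and the two sets agree outside $2$.
\end{proof}

\section{About the spectrum for general factors}

In this section $G$ is lcsc and $\M$ is a factor with separable predual. We use the following observation twice. Let $\N\ne\mathbb C$ be injective, with separable predual and a faithful normal tracial state. Then every continuous trace-preserving action on $\N$ extends diagonally to the Bernoulli crossed product
\begin{equation}\label{bern}
\N^{\ot\mathbb Z}\rtimes\mathbb Z\cong\R .
\end{equation}

\begin{prp}\label{nbhd}
Suppose that $\M$ is infinite or $\M=\R$. If $\F_\M(G)$ is non-empty, it is a neighborhood of $2$.
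\end{prp}

\begin{proof}
If $G$ does not have $(T)$, it has an unbounded cocycle in a separable Hilbert space $H$. If $\M$ is infinite, then $\M\cong\M\ot B(H)$, and $H$ embeds equivariantly in each $L_p(\M)$ as a column, with $G$ acting by left multiplication. If $\M=\R$, use the Gaussian construction and (\ref{bern}). In both cases the spectrum is empty.

So $G$ has $(T)$. We follow the argument of Fisher and Margulis \cite[Section 3.c]{BFGM}. Let $V$ be a compact generating neighborhood of $1$. Suppose that $\alpha_n$ has no fixed point on $L_{p_n}(\M)$, with $p_n\to2$, and put $D_n(x)=\sup_{g\in V}\|\alpha_n(g)x-x\|$. There is $x_n$ such that $D_n\ge D_n(x_n)/2$ on the ball of radius $nD_n(x_n)$ around $x_n$; otherwise iteration gives a Cauchy sequence converging to a fixed point. Normalize so that $x_n=0$ and $D_n(0)=1$.

By Clarkson's inequalities, the ultraproduct is a Hilbert space. By Lemma \ref{cont}, the $G^0$-fixed points form a non-empty closed affine subspace on which $G$ acts continuously. Hence some point is fixed by both $G$ and $G^0$, and thus by every sequence in the compact set $V$. This contradicts the choice of $x_n$.
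\end{proof}

\begin{prp}\label{analytic}
The complement of $\F_\M(G)$ is analytic.
\end{prp}

\begin{proof}
The map $(p,x)\mapsto M_{1,p}x$ is continuous on $[1,\infty[\,\times L_1(\M)$ for convergence in measure in the core. Indeed it is continuous in $x$, and it is continuous in $p$ uniformly on bounded sets because $\mu_t(x)=\|x\|_1/t$. Consider the Polish space of triples $(p,\pi,c)$, where $\pi:G\to O(L_1(\M))$ is a representation and $c:G\to L_1(\M)$ is continuous. The condition
$$M_{1,p}c(gh)=M_{1,p}c(g)+M_{1,p}(\pi(g)c(h))\qquad(g,h\in G)$$
is closed, and unboundedness of $c$ is a $G_\delta$ condition. Outside $2$, the complement of the spectrum is the projection of this set to the first coordinate.
\end{proof}

Below $2$ we use a non-commutative Poisson process. The idea is that of Junge's embedding theorem \cite{J}, but we need a version which is equivariant and preserves injectivity.

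\begin{lem}\label{poisson}
Let $G$ act continuously by trace-preserving automorphisms on an injective semifinite algebra $(\mathcal S,\tau)$ with separable predual, and let $1\le q\le2$. There are a continuous action of $G$ on $\R$ and a bounded, equivariant, $*$-preserving linear map $\Pi:L_q(\mathcal S)+L_2(\mathcal S)\to L_q(\R)$ such that
$$\|\Pi x\|_q\ge1-\exp(-\tau(1-\cos x))\qquad\text{for }x=x^* .$$
\end{lem}

\begin{proof}
For a projection $f$ of finite trace, give $\bigoplus_{n\ge0}(f\mathcal Sf)^{\ot n}$ the tracial state $e^{-\tau(f)}\sum_n\tau^{\otimes n}/n!$. If $u$ is a unitary with $u-1\in f\mathcal Sf$, then $\bigoplus_n(uf)^{\otimes n}$ has trace $\exp\tau(u-1)$. So this function is a character of the group of all such unitaries, with $f$ varying.

Let $\Gamma$ be its GNS representation and $\N$ the finite algebra it generates. Then $\N$ is generated by a directed family of subalgebras of the injective finite algebras above, so it is injective. The map $u\mapsto\Gamma(u)$ is continuous from the $L_1$-distance to the $L_2$-distance. Hence $\N_*$ is separable and the natural action of $G$ on $\N$ is continuous.

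For $x=x^*\in f\mathcal Sf$, define $\lambda(x)$ by $\Gamma(e^{itx})=e^{it\lambda(x)}$. In the model above, $\lambda(x)=\bigoplus_n\sum_{i\le n}1\otimes\dots\otimes x\otimes\dots\otimes1$. So $\Pi x=\lambda(x)-\tau(x)$ extends linearly, and a direct computation gives $\|\Pi x\|_1\le2\|x\|_1$ and $\|\Pi x\|_2=\|x\|_2$. Interpolation gives boundedness. The trace of $e^{i\Pi x}$ has modulus $\exp(-\tau(1-\cos x))$, and lies within $\|\Pi x\|_1$ of $1$. This proves the lower bound, which passes to all self-adjoint $x$ by spectral truncation. Finally apply (\ref{bern}).
\end{proof}

\begin{prp}\label{below}
Let $\M$ be injective and not of type I, and let $1\le q<p<2$. If $p\notin\F_\M(G)$, then $q\notin\F_\M(G)$.
\end{prp}

\begin{proof}
Let $\mathcal L=(\M\oplus\M^\op)\otimes\Mat_2$, and put $\iota(x)=(x,x^\op)\otimes e_{12}$ for $x\in L_p(\M)$. Given an isometry $U=uJ$, let $\hat J$ send $(x,y^\op)$ to $(Jx,(Jy)^\op)$ if $J$ is multiplicative, and to $(Jy,(Jx)^\op)$ otherwise. The automorphism
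$$\beta_U=\operatorname{Ad}\operatorname{diag}\big((u,1),(1,u^\op)^*\big)\circ(\hat J\otimes\mathrm{id})$$
of $\mathcal L$ satisfies $\beta_U\iota=\iota U$. It is the only automorphism that does, since the polar parts $(v,v^\op)\otimes e_{12}$, with $v$ unitary, generate $\mathcal L$. So restriction is a continuous group isomorphism from the stabilizer of $\iota(L_p(\M))$ in $\operatorname{Aut}(\mathcal L)$ onto $O(L_p(\M))$. Both groups are Polish, hence $U\mapsto\beta_U$ is continuous.

An unbounded cocycle in $L_p(\M)$ therefore gives one in $L_p(\mathcal L)$, for a continuous action by automorphisms. This action extends canonically to the core $\mathcal S$ of $\mathcal L$, and preserves its trace. Since $\mu_t(x)=t^{-1/p}\|x\|_p$, the space $L_p(\mathcal L)$ lies boundedly in $L_q(\mathcal S)+L_2(\mathcal S)$, and $\tau(1-\cos x)$ has the same positive value for all its self-adjoint unit vectors. By Lemma \ref{poisson}, $\Pi$ embeds $L_p(\mathcal L)$ isomorphically and equivariantly in $L_q(\R)$. We obtain an unbounded cocycle in $L_q(\R)\subset L_q(\M\ot\R)\cong L_q(\M)$.
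\end{proof}

\section{Construction of the groups}

We first show that $\Lambda$ can imitate any countable family of partial symmetries of a set. The method combines projective ping-pong, as in Margulis and Soifer \cite{MS}, with the inductive construction of highly transitive actions, as in Hull and Osin \cite{HO}.

\subsection{Ping-pong with thin subsets of $\Lambda$}

Give $\mathbb P(\mathbb R^5)$ the distance $\|x\wedge y\|/(\|x\|\|y\|)$, and put $\delta(g)=\|\wedge^2g\|/\|g\|^2$. For $Q\subset\Lambda$, let $\partial Q$ be the set of limits of $g_n/\|g_n\|$, with $g_n\in Q$ pairwise distinct. If $\sum_{g\in Q}\delta(g)<\infty$, these limits have rank one, and their images form a set $L(Q)\subset\mathbb P(\mathbb R^5)$. We call $Q$ \emph{thin} if this sum is finite and both $L(Q)$ and $L(Q^T)$ are null for the one-dimensional Hausdorff measure. Almost every hyperplane misses such a null set. If $Q$ is thin and $F$ is finite, every subset of $FQF$ is thin.

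A triple $(\e,h,\e')$, with $\e,\e'=\pm1$ and $h\in Q$, is \emph{admissible} unless $h=1$ and $\e'=-\e$. A word $h_0t^{\e_1}h_1\cdots t^{\e_k}h_k$, with $k\ge0$ and $h_i\in Q$, is \emph{reduced} if all triples $(\e_i,h_i,\e_{i+1})$ are admissible.

\begin{lem}\label{pingpong}
Let $Q$ be thin. There is $t\in\Lambda$ such that no reduced word with $k\ge1$ equals $1$, each element of $\Lambda$ equals only finitely many reduced words, and the set $Q'$ of values of reduced words is thin.
\end{lem}

\begin{proof}
Let $s=\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)\oplus I_3$, with unit eigenvectors $e_\pm$ for the eigenvalues $\lambda^{\pm1}$, $\lambda>1$. For $\gamma\in GL_5(\mathbb R)$ put $a_\pm=\gamma e_\pm$ and $f_\pm=(\gamma^{-1})^Te_\pm$. The only scalar matrix in $\Lambda$ is $1$, so for each admissible triple, $\langle ha_{\e'},f_\e\rangle$ is a non-zero rational function of $\gamma$. For almost every $\gamma$ none of these numbers vanishes, and by thinness neither does any $\langle Aa_{\e'},f_\e\rangle$ with $A\in\partial Q$. By compactness, there are $\kappa>0$ and a non-empty open set of $\gamma$ on which
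$$|\langle ha_{\e'},f_\e\rangle|\ge\kappa\|h\|\quad\text{for all admissible triples.}$$
Choose $\gamma$ rational in this set. Then $t=\gamma s^N\gamma^{-1}$ lies in $\Lambda$ for arbitrarily large $N$. Put $R=\lambda^N$. With constants independent of $N$,
$$t^\e x=R\langle x,f_\e\rangle a_\e+O(\|x\|),\qquad\|\wedge^2t^\e\|=O(R).$$
Let $U_\pm$ be small closed neighborhoods of $[a_\pm]$. There is $c\in\,]0,1[$ such that, for large $R$, all admissible triples and $[x]\in U_{\e'}$,
$$[t^\e hx]\in U_\e,\qquad\|t^\e hx\|\ge cR\|h\|\|x\|,\qquad\|hx\|\ge c\|h\|\|x\|.$$

Say that a sign $\e$ is allowed for a reduced word $g$ if $k=0$ or $(\e_k,h_k,\e)$ is admissible. In that case, for $[x]\in U_\e$,
$$\|gx\|\ge r(g)\|x\|,\qquad\text{where } r(g)=c(cR)^k\prod_i\|h_i\| .$$
This proves the first two assertions when $R$ is large. Moreover,
$$m(g):=\|\wedge^2g\|/r(g)^2\le C(C/R)^k\prod_i\delta(h_i)$$
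is summable over all reduced words when $R$ is large. Both $\delta(g)$ and the diameter of $gU_\e$ are at most $m(g)$.

Let $A=\lim g_n/\|g_n\|\in\partial Q'$, and take $[x_n]$ in a set $U_\e$ allowed for $g_n$. If $Ay\ne0$, the distance between $[g_nx_n]$ and $[g_ny]$ is $O(m(g_n))$. So $[g_nx_n]\to\operatorname{Im}A$. After passing to a subsequence, one of two cases occurs.
\begin{itemize}
\item[-] The words are $g'h_ng_n''$, with a fixed prefix $g'$ and pairwise distinct letters $h_n\in Q$. As $[g''_nx_n]\in U_+\cup U_-$, the same argument shows that $[h_ng_n''x_n]$ accumulates in $L(Q)$. So $\operatorname{Im}A\in\Lambda L(Q)$.
\item[-] The words converge letter by letter to an infinite word. Then $\operatorname{Im}A$ lies in $gU_\e$ for infinitely many reduced words $g$, with $\e$ allowed.
\end{itemize}
Both conditions define null sets, the second because $\sum m(g)<\infty$. Transposition reverses words and exchanges $a_\pm$ with $f_\pm$, so the same proof applies to $L(Q'^T)$.
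\end{proof}

\subsection{Actions of $\Lambda$ with prescribed restrictions}

Call a family $\I$ of partial bijections of a set $\Omega_0$ \emph{full} if:
\begin{itemize}
\item[-] it contains the identity, and two injections $\Omega_0\to\Omega_0$ with disjoint ranges;
\item[-] it is closed under inverses, composition, $\mathrm{id}_A\mapsto\mathrm{id}_{\Omega_0\setminus A}$, and those finite unions which are partial bijections.
\end{itemize}

\begin{prp}\label{action}
Let $\I$ be countable and full. There is a $\Lambda$-set $\Omega=\Lambda\Omega_0$ containing $\Omega_0$ such that:\\
(i) for $g\in\Lambda$, the restriction $\theta_g$ of $g$ to $\Omega_0\cap g^{-1}\Omega_0$ belongs to $\I$;\\
(ii) every element of $\I$ is a restriction of some $g\in\Lambda$;\\
(iii) for every finite $F\subset\Lambda$, there is $g\in\Lambda$ with $gF\Omega_0\subset\Omega_0$.
\end{prp}

\begin{proof}
Call $\Omega$ good if it satisfies (i) and $P=\{g:\theta_g\ne\emptyset\}$ is thin. The set $\Lambda\times\Omega_0$ is good. Let $\Omega$ be good, let $F\ni1$ be finite and symmetric, and put $D=F\Omega_0$. Call a partial bijection $\phi$ of $D$ piecewise in $\I$ if, for all $f,f'\in F$, the part of $f^{-1}\phi f'$ going from $\Omega_0$ to $\Omega_0$ is in $\I$. Such maps are closed under inverses and composition, and include the restrictions to $D\cap g^{-1}D$ of all $g\in\Lambda$.

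Given such a $\phi$, take $t$ from Lemma \ref{pingpong} for $Q=FPF=\{g:gD\cap D\ne\emptyset\}$. Let $\Omega'$ be the quotient of $\Omega$ by the invariant equivalence relation generated by $tx\sim\phi(x)$. We claim that $\Omega'$ is good and that $D$ embeds in it.

Let $x,y\in D$ with $x\sim gy$. Take a shortest chain from $x$ to $gy$ made of elementary moves $g_iy_i\to g_it^{\e_i}\phi^{-\e_i}(y_i)$, $1\le i\le k$. Put $g_{k+1}=g$, $h_0=g_1$ and $h_i=(g_it^{\e_i})^{-1}g_{i+1}$. Then $h_i\in Q$ and
$$g=h_0t^{\e_1}h_1\cdots t^{\e_k}h_k,\qquad x=h_0\phi^{\e_1}h_1\cdots\phi^{\e_k}h_k\,y,$$
with all intermediate points in $D$. The word is reduced, since a non-admissible triple would give two moves which cancel. Conversely, these two equalities imply $x\sim gy$. Taking $g=1$ shows that $D$ embeds in $\Omega'$. The new $\theta_g$ is a finite union of elements of $\I$, one for each reduced word equal to $g$, and it is empty unless $g\in Q'$. This proves the claim.

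We may take for $\phi$ any element of $\I$. We may also take an injection $D\to\Omega_0$, as follows. Write $D=\bigsqcup_if_iA_i$ with $f_i\in F$ and $\mathrm{id}_{A_i}\in\I$, choose injections $\sigma_i\in\I$ of $\Omega_0$ with disjoint ranges, and put $\phi(f_ix)=\sigma_i(x)$. Alternate these two kinds of steps, running through $\I$, with sets $F$ increasing to $\Lambda$. Each $\theta_g$ is eventually constant, so the direct limit satisfies (i)--(iii).
\end{proof}

\subsection{The groups}\label{groups}

Let $Z\subset[1,\infty[$ be a non-empty set of one of the following kinds:
\begin{itemize}
\item[(A)] an initial segment with supremum $p_c<2$;
\item[(B)] an analytic set with $\inf Z>2$;
\item[(C)] a final segment with infimum $p_c>2$.
\end{itemize}
Let $\Q$ be a II$_1$ factor with separable predual which embeds in an ultrapower of $\R$.

\begin{prp}\label{key}
There is a finitely generated group $G=W\rtimes\Lambda$ with the following properties.\\
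(i) Let $\mathcal P=\R_{0,1}$ in cases (A), (B), and $\mathcal P=B(\ell_2)$ in case (C). For each $p\in Z$, there are homomorphisms $u,u':\Lambda\to U(\mathcal P)$ and a non-zero additive map $\jmath:W\to L_p(\mathcal P)$ with $\jmath(gv)=u_g\,\jmath(v)\,u_g'^*$.\\
(ii) Let $q\notin Z$ and let $\N$ be a von Neumann algebra. If $q\in\overline Z$, assume that $L_q(\Q)$ does not embed isometrically in $L_q(\N)$. Then $q\in\F_\N(G)$.
\end{prp}

We now construct $G$ and prove (i). Part (ii) is proved in Section 6.

\paragraph{Parameters.} We choose a set $S$, a surjection $p:S\to Z$ and maps $n_j:S\to\mathbb N$, $j\ge1$, such that
\begin{equation}\label{tight}
\text{if each $n_j$ is bounded along $(s_k)$ and $p(s_k)\to q<\infty$, then $q\in Z$.}
\end{equation}
In case (B), $S=\mathbb N^{\mathbb N}$, $p$ is continuous and the $n_j$ are the coordinates. In cases (A) and (C), $S=Z$ and $p(s)=s$. For all $j$ we then put $n_j(s)=\lceil|s-p_c|^{-1}\rceil$ if $p_c\notin Z$, and $n_j=1$ otherwise.

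Let $\mathcal A_s=\mathcal D\ot\mathcal C_s\ot B(\ell_2)$, with $(\mathcal D,\mathcal C_s)=(\R_{0,1},\R)$ in cases (A), (B), and $(\mathcal D,\mathcal C_s)=(B(\ell_2),\Mat_{2^{n_1(s)}})$ in case (C). The trace on $\mathcal C_s$ is normalized, and $e_{kl}$ denote the matrix units of the last factor. Take orthogonal projections $f_k\in\mathcal D$ of trace $2^k$, with $k\in\mathbb Z$ in cases (A), (B) and $k\ge0$ in case (C). Put
$$\omega_s(k)=2^{-k}(10+n_1(s)+|k|)^{-2},\qquad d_s=\sum_k\omega_s(k)f_k\in L_1(\mathcal D).$$
The sequence $\omega_s$ decreases and $\omega_s(k-r)\le2^r(1+|r|)^2\omega_s(k)$. Hence
\begin{equation}\label{dil}
\mu_{t/2^r}(d_s)\le2^r(1+|r|)^2\mu_t(d_s)\qquad(r\in\mathbb Z,\text{ with }r\ge0\text{ in case (C)}).
\end{equation}

\paragraph{A quasi-normed space.} Let $V$ be the space of families $y=(y_s)$, $y_s\in L_{p(s)}(\mathcal A_s)$, with
$$\|y\|_V=\sup_{s,t}\mu_t(y_s)/\mu_t(d_s)^{1/p(s)}<\infty .$$
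By (\ref{dil}) this is a quasi-norm. It is invariant under the group $K=\prod_sU(\mathcal A_s)^2$, acting by left and right multiplication. Let $y^0_s=d_s^{1/p(s)}\otimes1\otimes e_{11}$.

If $\|y\|_V\le1$, then $y=ay^0a'$ for two families of contractions. Indeed, $|y_s|$ splits along orthogonal projections $g_k$, of trace at most $2^k$, into pieces of norm at most $\omega_s(k)^{1/p(s)}$, and one partial isometry moves each $g_k$ under $f_k\otimes1\otimes e_{11}$. A contraction is half a sum of four unitaries. So every $y$ with $\|y\|_V\le4$ is a sum of $16$ elements of $Ky^0$.

For a function $v$ from a countable set to $V$, let $\|v\|=\sup_nn^2v_n^*$, where $(v^*_n)$ is the decreasing rearrangement of the numbers $\|v(x)\|_V$. This is again a quasi-norm. Let $X_0=\mathbb N$ and $w(x)=x^{-2}y^0$ for $x\in X_0$.

Consider the partial bijections $(x,k)\mapsto(\sigma(x),c(x)k)$ of $\Omega_0=X_0\times K$, that is, those commuting with right multiplication by $K$. Such a map $\phi$ acts on functions by $(\phi v)(\sigma(x))=c(x)v(x)$, with $\phi v=0$ off the range of $\sigma$. By the previous paragraphs, every $v:X_0\to V$ with $\|v\|\le4$ can be written
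\begin{equation}\label{sixteen}
v=\phi_0(\phi_1w+\dots+\phi_{16}w),
\end{equation}
where $\phi_0$ is a partial bijection of $X_0$ and $\phi_1,\dots,\phi_{16}\in K^{X_0}$.

\paragraph{Symmetries.} We view diagonal matrices in $\Mat_{2^r}$ as dyadic step functions on $[0,1[$. Choose a homomorphism $\rho$ from a countable free group $\mathbb F$ to $U(\Q)$ whose image generates $\Q$. Since $\Q$ is embeddable, there are $\rho_n:\mathbb F\to U(\Mat_{2^n})$ whose normalized traces converge pointwise to that of $\rho$. Let $\mathfrak C\subset\prod_n\Mat_{2^n}$ be a separable unital C$^*$-algebra containing:
\begin{itemize}
\item[-] the sequences $(1_{n\ge r}\,z)_n$, for $r\ge1$ and $z\in\Mat_{2^r}$;
\item[-] for each $a\in\mathbb Q(i)[\mathbb F]$, the sequence $(\rho_n(a))$ and two unitary sequences $(u_n),(u_n')$ such that each $u_n\rho_n(a)u_n'$ is diagonal, non-negative and decreasing.
\end{itemize}
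For $c\in\mathfrak C$ put $c^{(j)}=(c_{n_j(s)})_s\in\prod_s\mathcal C_s$. Let $\mathcal Y$ be the Boolean algebra of subsets of $S$ generated by the sets $\{n_j\le m\}$ and $\{p<r\}$, with $r$ rational. Let $\A\subset\prod_s\mathcal A_s$ be a separable unital C$^*$-algebra containing:
\begin{itemize}
\item[-] all $e_{kl}$, all $c^{(j)}$, and the central projections $1_Y$ for $Y\in\mathcal Y$;
\item[-] in cases (A), (B), the constant families from $\bigcup_r\Mat_{2^r}\subset\mathcal C_s$;
\item[-] in case (A), for each $r\ge1$, a unitary $\Delta_r$ conjugating $f_{k+r}\otimes1_{[0,2^{-r}[}\otimes e_{11}$ to $f_k\otimes1\otimes e_{11}$ for all $k$.
\end{itemize}
Let $K_0\subset K$ be a countable norm-dense subgroup of $U(\A)^2$.

\paragraph{The module.} By closing off in countably many steps, we find a countable full family $\I\supset K_0$ of maps as above, and a countable $\I$-invariant $\mathbb Q(i)$-vector space $W_0\ni w$ of functions of finite quasi-norm, such that each $v\in W_0$ with $\|v\|\le4$ satisfies (\ref{sixteen}) with all $\phi_i\in\I$.

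Take $\Omega$ from Proposition \ref{action}. By part (i) of that proposition, the free right action of $K$ extends to $\Omega$ and commutes with $\Lambda$. So $\Omega=X\times K$ for a countable set $X\supset X_0$. The group $\Lambda$ acts on functions $X\to V$ through $K^X\rtimes\operatorname{Sym}(X)$, preserving the quasi-norm. Define
$$W=\sum_{g\in\Lambda}gW_0,\qquad G=W\rtimes\Lambda .$$
If $gF\Omega_0\subset\Omega_0$ and $v_f\in W_0$, then $g\sum_{f\in F}fv_f=\sum_f\theta_{gf}v_f\in W_0$. So every element of $W$ has a translate in $W_0$. By (\ref{sixteen}) and Proposition \ref{action}(ii),
\begin{equation}\label{bg}
\text{every $v\in W$ with $\|v\|\le4$ is a sum of $16$ elements of $\Lambda w$.}
\end{equation}
As $W$ is a $\mathbb Q$-vector space, $G$ is generated by $\Lambda$ and $w$.

If $p=p(s)$, the map $\jmath(v)=\operatorname{diag}(v(x)_s)_{x\in X}$ takes values in $L_p(\mathcal P)$, where $\mathcal P=B(\ell_2(X))\ot\mathcal A_s$, and $\jmath(w)\ne0$. This proves Proposition \ref{key}(i).

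\section{The fixed-point spectrum of the groups $W\rtimes\Lambda$}

Let $\overline W_0\subset\overline W$ be the closures for the quasi-norm. They are complex vector spaces, and $\overline W_0$ is an $\A$-bimodule. Each element of $K_0$ agrees on $\overline W_0$ with an element of $\Lambda$. This gives the following \emph{invariance principle}: a continuous $\Lambda$-invariant function on $\overline W^k$ is invariant, on $\overline W_0^k$, under simultaneous left or right multiplication by unitaries of $\A$.

Let $z\in\A$ have coordinates $z_s\in\mathcal C_s\otimes\Mat_m$ for some $m$. Define $w[z]\in\overline W_0$ by $w[z](x)_s=x^{-2}d_s^{1/p(s)}\otimes z_s$, so that $w=w[e_{11}]$. If $z_s$ is a projection of trace $2^r$ for all $s\in Y$, with $r$ as in (\ref{dil}), then
\begin{equation}\label{size}
\|1_Yw[z]\|\le\sup_{s\in Y}\big(2^r(1+|r|)^2\big)^{1/p(s)} .
\end{equation}

\subsection{Cocycles are linear}

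The next lemma compares values of a positive definite function by Fourier analysis, in the spirit of \cite{AMM}. The norm $\|\cdot\|_2$ is the Hilbert--Schmidt norm.

\begin{lem}\label{fourier}
Let $\psi(a)=\int(1-\cos\langle a,\chi\rangle)\,d\nu(\chi)$, where $\nu$ is a finite positive measure on $\Mat_n(\mathbb R)$. Assume that $\psi(oao')=\psi(a)$ for all $o,o'\in O(n)$. If $\|a\|_2=\|a'\|_2$, then $\psi(a)\le C\sup_{0\le t\le1}\psi(ta')$, where $C$ is an absolute constant.
\end{lem}

\begin{proof}
Let $o,o'$ be independent and Haar distributed, and put $\xi_a=\langle oao',\chi\rangle$. Its variance is $\sigma^2=\|a\|_2^2\|\chi\|_2^2/n^2$. For a matrix $c$ with singular values $c_i$, the variable $\langle o,c\rangle$ has the law of $\sum_i\pm c_io_{ii}$ with independent signs. As $\mathbb Eo_{ij}^4\le3/n^2$, we get $\mathbb E\langle o,c\rangle^4\le9\|c\|_2^4/n^2$. Diagonalizing $a$ and $\chi$ likewise gives $\mathbb E\|ao'\chi^T\|_2^4\le3\|a\|_2^4\|\chi\|_2^4/n^2$. Hence $\mathbb E\xi_a^4\le27\sigma^4$, and the same holds for $a'$. By the Paley--Zygmund inequality,
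$$\mathbb E(1-\cos\xi_a)\le2\min(1,\sigma^2)\le C\,\mathbb E\Big(1-\frac{\sin\xi_{a'}}{\xi_{a'}}\Big)=C\int_0^1\mathbb E(1-\cos t\xi_{a'})\,dt .$$
Integrate against $\nu$.
\end{proof}

\begin{prp}\label{linear}
Let $(\pi,b)$ be an affine isometric action of $G$ on $L_q(\N)$, $1\le q<\infty$. Assume that $b$ vanishes on $\Lambda$ and is continuous on $W$ for the quasi-norm. Then $b|_W$ extends to a bounded, real-linear, $\Lambda$-equivariant map on $\overline W$.
\end{prp}

\begin{proof}
We have $b(gv)=\pi(g)b(v)$ and $\|b(v)-b(v')\|=\|b(v-v')\|$. So $b$ extends continuously and equivariantly to $\overline W$. As $\pi(v)b(v')=b(v+v')-b(v)$, the representation $\pi$ extends to a strongly continuous representation of $\overline W$ on the closed span of $b(W)$. The function
$$\psi(v,v')=\|M_{q,2}(\pi(v')b(v))-M_{q,2}b(v)\|_2^2$$
is continuous and $\Lambda$-invariant. Since $M_{q,2}$ conjugates $\pi$ to a unitary representation, Bochner's theorem applies: on finite-dimensional subspaces, $\psi(w,\cdot)$ has the form required in Lemma \ref{fourier}.

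We claim that $\psi(w,w[e_{22}])=0$. Let $n=2^r$. We apply Lemma \ref{fourier} to $z\mapsto\psi(w,w[z])$ on a copy of $\Mat_n(\mathbb R)$ orthogonal to $e_{11}$. The required symmetry follows from the invariance principle.
\begin{itemize}
\item[-] In cases (B), (C), use the span of the $e_{kl}$ with $2\le k,l\le n+1$. Take $a=e_{22}$ and $a'=n^{-1/2}\sum_{k=2}^{n+1}e_{kk}$.
\item[-] In case (A), use $\Mat_n(\mathbb R)\otimes e_{22}$. Take $a=1\otimes e_{22}$ and $a'=n^{1/2}\,1_{[0,1/n[}\otimes e_{22}$.
\end{itemize}
By (\ref{size}), $\|w[a']\|\to0$ as $r\to\infty$, because $\inf Z>2$ in the first situation and $\sup Z<2$ in the second. The claim follows by continuity.

For a unit vector $\xi\in\mathbb R^3$ put $w_\xi=w[\xi\xi^T]$. By invariance, $\pi(w_\eta)$ fixes $b(w_\xi)$ whenever $\xi\perp\eta$. Hence $\sum_ib(w_{\xi_i})=b(w[e_{11}+e_{22}+e_{33}])$ for every orthonormal basis $(\xi_i)$. By Gleason's theorem \cite{Gl}, a continuous real function on the sphere of $\mathbb R^3$ with constant sum on orthonormal bases is the restriction of a quadratic form.

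Take pairwise non-proportional unit vectors $\eta_1,\eta_2,\eta_3$, and put $D=\prod_i(\pi(w_{\eta_i})-1)$. For each continuous real functional $\ell$, the quadratic form $\ell(Db(w_\xi))$ vanishes on the three planes $\eta_i^\perp$, so it is zero. Letting the $\eta_i$ tend to the first basis vector, we obtain $(\pi(w)-1)^3b(w)=0$.

Thus $\pi(w)^nb(w)$ is a bounded polynomial in $n$. It is therefore constant, and $b(nw)=nb(w)$. For $v\in W$, the vectors
$$n(\pi(v)-1)b(w)=(\pi(nw)-1)b(v)$$
stay bounded, so $b(w)$ is fixed by $\pi(W)$. Since $\Lambda w$ generates $W$, the same holds for all of $b(W)$. So $b$ is additive, and being continuous it is real-linear and bounded.
\end{proof}

\subsection{Equivariant linear maps}

Let $q\notin Z$ and $\N$ be as in Proposition \ref{key}(ii). Let $T:\overline W\to L_q(\N)$ be bounded, complex-linear, and equivariant for an orthogonal representation of $\Lambda$. We will show that $Tw=0$. By the invariance principle and the Russo--Dye theorem,
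\begin{equation}\label{ideal}
\|T(ava')\|\le\|a\|\,\|a'\|\,\|Tv\|\qquad(a,a'\in\A,\ v\in\overline W_0),
\end{equation}
with equality for unitaries. For a given $r$, let $\epsilon_1,\dots,\epsilon_{2^r}$ be the minimal diagonal projections of $\Mat_{2^r}$.

\begin{lem}\label{disj}
Assume $q>2$, in case (B) or (C). Let $Y\in\mathcal Y$, with $Y\subset\{n_1\ge r\}$ in case (C). Then the vectors $T(1_Y\epsilon_iw)$, $i\le2^r$, are pairwise disjoint.
\end{lem}

\begin{proof}
List the vectors $Tw[1_Y\epsilon_i\otimes e_{kk}]$ as $\xi_1,\xi_2,\dots$, by increasing $k$. By (\ref{size}), $\max_\pm\|\sum_{l\le N}\pm\xi_l\|=o(\sqrt N)$ along powers of $2$. Averaging over signs, both $\sum_{l\le N}|\xi_l|^2$ and $\sum_{l\le N}|\xi_l^*|^2$ have norm $o(N)$ in $L_{q/2}(\N)$. The non-negative function
$$c(\xi,\eta)=\tr(|\xi|^{q-2}|\eta|^2)+\tr(|\xi^*|^{q-2}|\eta^*|^2)$$
is continuous, and invariant under all isometries $uJ$. By the invariance principle, $c(\xi_l,\xi_m)$ takes a single value $c_0$ for $l\ne m$. H\"older's inequality gives $(N-1)c_0=o(N)$. So $c_0=0$, which means that the $\xi_l$ are disjoint.
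\end{proof}

\begin{lem}\label{away}
If $Y\in\mathcal Y$ and $\inf_{s\in Y}|p(s)-q|>0$, then $T(1_Yw)=0$.
\end{lem}

\begin{proof}
We may assume that $Y\ne\emptyset$ and that $p-q$ has constant sign on $Y$.

Suppose $p>q$ on $Y$. As $q\notin Z$, we are in case (B) or (C), and $p'=\inf_Yp>\max(q,2)$. Apply the cotype inequality to the vectors $Tw[1_Ye_{kk}]$, $k\le2^r$, which have equal norms. With (\ref{size}), it gives
$$2^{r/\max(q,2)}\|T(1_Yw)\|\le C\big(2^r(1+r)^2\big)^{1/p'} .$$
Let $r\to\infty$.

Suppose $p'=\sup_Yp<q$. We are now in case (A) or (B). Write $T(1_Yw)=\sum_iT(1_Y\epsilon_iw)$. For large $r$, each term has norm at most $C(2^{-r}(1+r)^2)^{1/p'}$, and changing signs does not change the norm of the sum. Put $q'=\min(q,2)$ in case (A) and $q'=q$ in case (B), so that $q'>p'$. The type inequality in case (A), and Lemma \ref{disj} in case (B), give
$$\|T(1_Yw)\|\le C\,2^{r/q'}\big(2^{-r}(1+r)^2\big)^{1/p'}\longrightarrow0 .\qedhere$$
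\end{proof}

The next lemma is the step which distinguishes $Z$ from its closure.

\begin{lem}\label{escape}
If $q\in\overline Z\setminus Z$, then $\lim_mT(1_{\{n_j>m\}}w)=0$ for every $j$.
\end{lem}

\begin{proof}
For $c\in\mathfrak C$, the series $\sum_mT(1_{\{n_j=m\}}c^{(j)}w)$ has uniformly bounded signed partial sums. It converges, since $L_q(\N)$ has finite cotype and so contains no copy of $c_0$. Hence
$$\Phi(c)=\lim_mT(1_{\{n_j>m\}}c^{(j)}w)$$
defines a linear map on $\mathfrak C$, which depends only on the tail of $c$. We suppose that $\Phi(1)\ne0$, normalize $T$ so that $\|\Phi(1)\|=1$, and embed $L_q(\Q)$ in $L_q(\N)$.

First, $\Phi(\epsilon_1),\dots,\Phi(\epsilon_{2^r})$ are disjoint. In cases (B), (C) this follows from Lemma \ref{disj}. In case (A) we have $q=p_c$. The vector $\Delta_r(\epsilon_1w)\Delta_r^*$ is obtained from $w$ by multiplying the part under $f_k$ by $(\omega_s(k+r)/\omega_s(k))^{1/p(s)}$. This ratio tends to $2^{-r/q}$ as $n_1(s)\to\infty$, uniformly in $k$. So $\|\Phi(\epsilon_i)\|^q=2^{-r}$ for every $r$. By unitary invariance, $\|\Phi(\epsilon_i\pm\epsilon_l)\|^q=2^{1-r}$ for $i\ne l$, and (\ref{clarkson}) gives disjointness.

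These disjoint vectors have equal norms, so $\|\Phi(f)\|=\|f\|_{L_q(0,1)}$ for every dyadic step function $f$.

Let $a\in\mathbb Q(i)[\mathbb F]$. Multiplication by unitaries of $\mathfrak C$ turns $(\rho_n(a))$ into the sequence $(\mu(\rho_n(a)))$ of its singular value functions. These are decreasing and uniformly bounded. By convergence of moments, they tend almost everywhere to $\mu(\rho(a))$. So there are dyadic step functions $f_\pm$, as close as we wish to $\mu(\rho(a))$ in $L_q(0,1)$, with
$$0\le f_-\le\mu(\rho_n(a))\le f_+\quad\text{for all large }n.$$
If $0\le c\le c'$ commute in $\mathfrak C$, then $c=\lim_{\e\to0}c(c'+\e)^{-1}c'$, so $\|\Phi(c)\|\le\|\Phi(c')\|$ by (\ref{ideal}). We conclude that
$$\|\Phi((\rho_n(a))_n)\|=\|\rho(a)\|_{L_q(\Q)} .$$
By density, $L_q(\Q)$ embeds isometrically in $L_q(\N)$, contrary to our assumption.
\end{proof}

\begin{prp}\label{vanish}
We have $Tw=0$.
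\end{prp}

\begin{proof}
If $q\notin\overline Z$, apply Lemma \ref{away} with $Y=S$. Otherwise suppose $Tw\ne0$. By Lemma \ref{escape}, choose $m_j$ with $\sum_j\|T(1_{\{n_j>m_j\}}w)\|<\|Tw\|$. For each $k$ choose $Y_k\in\mathcal Y$ with
$$\{|p-q|\ge1/k\}\subset Y_k\subset\{|p-q|\ge1/(2k)\}.$$
By Lemma \ref{away}, (\ref{ideal}) and the triangle inequality, $Y_k$ and the sets $\{n_j>m_j\}$, $j\le k$, cannot cover $S$. Pick $s_k$ outside their union. Then (\ref{tight}) gives $q\in Z$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}(ii)]
Let $G$ act on $E=L_q(\N)$. By Proposition \ref{sl5} we may assume that $\Lambda$ fixes $0$. By (\ref{bg}), the cocycle is bounded on a ball of $W$, so Lemma \ref{cont} applies to $W$ with the quasi-norm topology. The group $W^0\rtimes\Lambda$ has bounded orbits in the ultrapower $E_\U$. This space is uniformly convex if $q>1$, and is the predual of a von Neumann algebra if $q=1$ \cite{Ra}. So $E_\U$ contains a $\Lambda$-fixed point with continuous $W$-orbit map.

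If $q>1$, the weak limit along $\U$ is an equivariant contraction $E_\U\to E$, and we get such a point in $E$ itself. If $q=1$, then $q\notin\overline Z$ and nothing is assumed about $\N$, so we replace $E$ by $E_\U$. This does not affect the boundedness of orbits.

Take this point as the origin. By Proposition \ref{linear}, $b$ is real-linear on $\overline W$. The maps $v\mapsto b(v)-ib(iv)$ and $v\mapsto(b(v)+ib(iv))^*$ are complex-linear, and each is equivariant for an orthogonal representation of $\Lambda$. By Proposition \ref{vanish}, both vanish at $w$. So $b(w)=0$, and $G=\langle\Lambda,w\rangle$ fixes the origin.
\end{proof}

\subsection{Proofs of Theorems \ref{main} and \ref{general}}

It remains to choose $\Q$.

\begin{lem}\label{choice}
Let $\M$ be a factor with separable predual. There is a factor $\Q$ as in Section \ref{groups} such that $L_q(\Q)$ embeds isometrically in $L_q(\M)$ for no $q\ne2$.
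\end{lem}

\begin{proof}
We use Yeadon's theorem in the form given in \cite[Section 3]{JRS}. A linear isometry $L_q(\Q)\to L_q(\M)$, $q\ne2$, yields a normal Jordan embedding $J:\Q\to\M$ and a normal state $\varphi$ with support $J(1)$, whose centralizer contains $J(\Q)$. So $\Q$ or $\Q^\op$ embeds in a corner of this centralizer. If $\M$ is injective, this forces $\Q$ to be injective, and a free group factor will do.

In general, after tensoring $\M$ with a III$_1$ factor, we may assume that its core is $\N\ot B(\ell_2)$ for a II$_1$ factor $\N$. The centralizer commutes with the projections $1_{]t,\infty[}(\varphi)$ of the core, which have finite trace and increase to $J(1)$ as $t\to0$. So $\Q$ or $\Q^\op$ embeds in an amplification of $\N$. Hence $\Q$ embeds in the fixed separable II$_1$ factor $\N\ot\N^\op\ot\R$.

Nicoara, Popa and Sasyk \cite{NPS} proved that no separable II$_1$ factor contains all the twisted group factors $L_{\mu_\theta}(\mathbb Z^2\rtimes SL_2(\mathbb Z))$, where $\mu_\theta$ extends the cocycle $e^{i\theta\det(x,y)}$ of $\mathbb Z^2$. These factors embed in an ultrapower of $\R$, because $\mu_\theta$ is a pointwise limit of cocycles of the finite quotients $(\mathbb Z/n)^2\rtimes SL_2(\mathbb Z/n)$. One of them therefore has the required property.
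\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
The first assertion follows from Propositions \ref{nbhd} and \ref{analytic}. For the converse, the complement of the given set is the union of a set of kind (A) and a set of kind (B), either of which may be absent. By (\ref{prod}), it suffices to treat a set $Z$ of one kind. Take $\Q$ from Lemma \ref{choice} and $G$ from Proposition \ref{key}. Then $\F_\M(G)$ contains the complement of $Z$.

The factor $\M$ contains $\R_{0,1}$ as the range of a faithful normal conditional expectation. This is clear in type II$_\infty$. In type III, it holds because $\M\cong\M\ot B(\ell_2)$ and $\M$ has a faithful normal state with centralizer of type II$_1$ \cite[Theorem 11.1]{HS}. So $L_p(\R_{0,1})$ is a sub-bimodule of $L_p(\M)$. For $p\in Z$, the formula
$$(v,g)\cdot\xi=u_g\,\xi\,u_g'^*+\jmath(v)$$
defines an action of $G$ on $L_p(\M)$ which contains a non-zero translation. Hence $p\notin\F_\M(G)$.
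\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Clearly (b) implies (a). Theorem \ref{mono} and Propositions \ref{nbhd}, \ref{analytic} and \ref{below} show that (a) implies (c).

Assume (c), and let $Z$ be the complement of $\Sigma$. If $Z$ is empty, take the trivial group. Types II$_\infty$ and III are covered by Theorem \ref{general}. For $\M=B(\ell_2)$, apply Lemma \ref{choice} and case (C) of Proposition \ref{key}.

For $\M=\R$, apply them in case (A). We must check that each $p\in Z$ lies outside the spectrum. Let $\Lambda$ act on $\mathcal S=\R_{0,1}\otimes\Mat_2$ by conjugation with $\operatorname{diag}(u_g,u_g')$. With $\Pi$ as in Lemma \ref{poisson}, the map
$$v\longmapsto\Pi\begin{pmatrix}0&\jmath(v)\\\jmath(v)^*&0\end{pmatrix}\in L_p(\R)$$
is additive and equivariant. It is non-zero by the lower bound in that lemma. So $G$ acts on $L_p(\R)$ with a non-zero translation.
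\end{proof}

Theorem \ref{general} describes all the possible sets $\F_\M(G)\cap[2,\infty[$ for every factor of type II$_\infty$ or III with separable predual. Our arguments leave two points open for non-injective factors.

\begin{qu}
Is $\F_\M(G)\cap[1,2]$ an interval for every factor $\M$ of type II$_\infty$ or III? For which II$_1$ factors is the list of spectra the same as for $\R$?
\end{qu}

\begin{thebibliography}{BFGM}
\bibitem[AMM]{AMM} I. Aharoni, B. Maurey, B. Mityagin, \emph{Uniform embeddings of metric spaces and of Banach spaces into Hilbert spaces}, Israel J. Math. 52 (1985).
\bibitem[BFGM]{BFGM} U. Bader, A. Furman, T. Gelander, N. Monod, \emph{Property (T) and rigidity for actions on Banach spaces}, Acta Math. 198 (2007).
\bibitem[BGM]{BGM} U. Bader, T. Gelander, N. Monod, \emph{A fixed point theorem for $L^1$ spaces}, Invent. Math. 189 (2012).
\bibitem[BHV]{BHV} B. Bekka, P. de la Harpe, A. Valette, \emph{Kazhdan's property (T)}, Cambridge Univ. Press, 2008.
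\bibitem[CK]{CK} D. Carter, G. Keller, \emph{Bounded elementary generation of $SL_n(\mathcal O)$}, Amer. J. Math. 105 (1983).
\bibitem[Co]{Co} A. Connes, \emph{Classification of injective factors}, Ann. of Math. 104 (1976).
\bibitem[Cz]{Cz} A. Czuro\'n, \emph{Property $F\ell_q$ implies property $F\ell_p$ for $1<p<q<\infty$}, Adv. Math. 307 (2017).
\bibitem[FK]{FK} T. Fack, H. Kosaki, \emph{Generalized $s$-numbers of $\tau$-measurable operators}, Pacific J. Math. 123 (1986).
\bibitem[Gl]{Gl} A. Gleason, \emph{Measures on the closed subspaces of a Hilbert space}, J. Math. Mech. 6 (1957).
\bibitem[HO]{HO} M. Hull, D. Osin, \emph{Transitivity degrees of countable groups and acylindrical hyperbolicity}, Israel J. Math. 216 (2016).
\bibitem[HS]{HS} U. Haagerup, E. St\o rmer, \emph{Equivalence of normal states on von Neumann algebras and the flow of weights}, Adv. Math. 83 (1990).
\bibitem[J]{J} M. Junge, \emph{Embeddings of non-commutative $L_p$-spaces into non-commutative $L_1$-spaces, $1<p<2$}, Geom. Funct. Anal. 10 (2000).
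\bibitem[JRS]{JRS} M. Junge, Z.-J. Ruan, D. Sherman, \emph{A classification for 2-isometries of noncommutative $L_p$-spaces}, Israel J. Math. 150 (2005).
\bibitem[LO]{LO} O. Lavy, B. Olivier, \emph{Fixed-point spectrum for group actions by affine isometries on $L_p$-spaces}, Ann. Inst. Fourier 71 (2021); arXiv:1410.0227.
\bibitem[MdlS]{MdlS} A. Marrakchi, M. de la Salle, \emph{Isometric actions on $L_p$-spaces: dependence on the value of $p$}, Compos. Math. 159 (2023); arXiv:2001.02490.
\bibitem[Mi]{Mi} M. Mimura, \emph{Fixed point property for universal lattice on Schatten classes}, Proc. Amer. Math. Soc. 141 (2013).
\bibitem[MS]{MS} G. Margulis, G. Soifer, \emph{Maximal subgroups of infinite index in finitely generated linear groups}, J. Algebra 69 (1981).
\bibitem[NPS]{NPS} R. Nicoara, S. Popa, R. Sasyk, \emph{On II$_1$ factors arising from 2-cocycles of w-rigid groups}, J. Funct. Anal. 242 (2007).
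\bibitem[O]{O} B. Olivier, \emph{Kazhdan's property (T) with respect to non-commutative $L_p$-spaces}, Proc. Amer. Math. Soc. 140 (2012).
\bibitem[PX]{PX} G. Pisier, Q. Xu, \emph{Non-commutative $L^p$-spaces}, Handbook of the geometry of Banach spaces, Vol. 2, North-Holland, 2003.
\bibitem[Ra]{Ra} Y. Raynaud, \emph{On ultrapowers of non commutative $L_p$ spaces}, J. Operator Theory 48 (2002).
\bibitem[Ri]{Ri} \'E. Ricard, \emph{H\"older estimates for the noncommutative Mazur maps}, Arch. Math. 104 (2015).
\bibitem[RX]{RX} Y. Raynaud, Q. Xu, \emph{On subspaces of non-commutative $L_p$-spaces}, J. Funct. Anal. 203 (2003).
\bibitem[Sh]{Sh} D. Sherman, \emph{Noncommutative $L^p$ structure encodes exactly Jordan structure}, J. Funct. Anal. 221 (2005).
\bibitem[Ta]{Ta} M. Takesaki, \emph{Theory of operator algebras II, III}, Springer, 2003.
\end{thebibliography}

\end{document}
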